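\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\val}{\operatorname{val}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The furthest hypergraph from a hereditary property]{The edit distance function for hypergraphs, and the furthest hypergraph from a hereditary property}
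\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every hereditary property of $k$-uniform hypergraphs, a binomial random hypergraph of suitable density is asymptotically the furthest from the property in edit distance. More generally, the edit distance function exists, is concave, and is an infimum over finite coloured models. This extends theorems of Alon--Stav and Balogh--Martin from graphs to hypergraphs, and answers a question of Martin. Every sequence of hypergraphs that is quasirandom in the strongest sense is also extremal for its density, and at density $1/2$ this characterises quasirandomness. The proofs use exchangeable arrays and no hypergraph regularity lemma. We also express the probability that a random hypergraph has the property in terms of the edit distance function, and prove an analogue of the Alon--Stav theorem in vector spaces over a prime field.
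\end{abstract}

\maketitle

\section{Introduction}

Many extremal problems ask how far an object can be from a given class. For a class of graphs that is closed under deleting edges, the worst graph is the complete one, and the problem is that of Tur\'an. For a \emph{hereditary} class, which is only assumed to be closed under deleting vertices, it may pay to add edges as well as to remove them, and there is no obvious candidate for the worst graph. This \emph{edit distance problem} was introduced by Axenovich, K\'ezdy and Martin \cite{akm} and by Alon and Stav \cite{as}. Alon and Stav proved that, whatever the class, a random graph $G(n,p)$ with a suitable $p$ is asymptotically the worst.

A substantial theory has grown around this theorem. Balogh and Martin \cite{bm} refined it to each fixed edge density, which gives the \emph{edit distance function} of the class, and expressed this function as an infimum of quadratic programs. Marchant and Thomason \cite{mt} showed that the infimum is attained, and related it to the probability that a random graph lies in the class. There is a proof of the Alon--Stav theorem by graph limits \cite{ls}, and there are versions for multicoloured and directed graphs \cite{am}. For ordered graphs, on the other hand, the theorem is false \cite{bfly}. See \cite{martin} for a survey. All of these results concern binary relations. Martin asked whether the edit distance function can be extended to hypergraphs; the question is recorded as open by Kathapurkar and Mycroft \cite{km}.

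In this paper we answer the question for every uniformity, every finite number of edge colours, and every assignment of costs to the edits (Theorem \ref{main} and Corollary \ref{random}). A binomial random hypergraph is always asymptotically the furthest from a hereditary property. The edit distance function exists and is concave, and it is an infimum of polynomial programs indexed by finite models, which we call types. The lower bound holds for all deterministic sequences that are quasirandom in the strongest of the usual senses, and Theorem \ref{converse} shows that no weaker hypothesis will do in general. One part of the graph theory does not survive: the infimum need not be attained (Example \ref{notattained}).

The form of the answer deserves a comment. To describe a large $k$-uniform hypergraph one has to partition not only its vertices but also its pairs, its triples, and so on up to its $(k-1)$-sets. One might expect an optimal editing procedure to need the same hierarchy. It does not. Up to an arbitrarily small loss, it is optimal to split the \emph{vertices} at random into boundedly many classes, and to edit each $k$-set according to the classes that it meets. The hierarchy is needed only for the lower bound, and there we can treat it as a single $\sigma$-algebra.

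The counting problem for hereditary hypergraph properties is older. Bollob\'as and Thomason \cite{bt95} proved that the exponential growth rate exists. It was described using hypergraph regularity by Ishigami \cite{ishigami} and Dotson and Nagle \cite{dn}, and using containers by Terry \cite{terry} and Falgas-Ravry, O'Connell and Uzzell \cite{fou}.\footnote{The safe list assignments of Section \ref{listsec} are the templates of these papers.} In Section \ref{probsec} we show that this rate is determined by the edit distance function. Appendix \ref{vector} treats functions on vector spaces.

\section{Motivation: the graph case}\label{motivation}

Let us recall the result to be generalised. A \emph{coloured regularity graph} is a finite complete graph with a loop at each vertex, whose edges and loops are white, black or grey. A graph \emph{fits} it if its vertices can be mapped into it so that edges go to black or grey pairs, and non-edges go to white or grey pairs. Distances are normalised by $\binom n2$.

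\begin{theorem}[Alon--Stav, Balogh--Martin]\cite{as}, \cite{bm}
Let $\cP$ be a hereditary graph property with arbitrarily large members, and let $0\le p\le1$. The largest distance from $\cP$ of an $n$-vertex graph with $\lfloor p\binom n2\rfloor$ edges, and the expected distance of $G(n,p)$ from $\cP$, converge to the same limit. This limit is the infimum of
\[ p\,\Prob(uv\text{ is white})+(1-p)\,\Prob(uv\text{ is black}) \]
over all coloured regularity graphs that are fitted only by members of $\cP$, and over all probability distributions on their vertices, from which $u$ and $v$ are drawn independently.
\end{theorem}

For the upper bound one maps the vertices at random, deletes the edges that land on white pairs, and adds the missing edges that land on black pairs. This works for hypergraphs too. For the lower bound one takes a member $H$ of $\cP$ that is nearest to the random graph, and reads off a coloured regularity graph from a strong regular partition of $H$. Pairs of intermediate density become grey, and an embedding lemma shows that all graphs that fit lie in $\cP$. The only property of the random graph that is used is that its edges are evenly distributed between large vertex sets. This part of the argument fails for hypergraphs.

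\begin{example}\label{tournament}
Let $\cT$ be the class of $3$-uniform hypergraphs all of whose edges are cyclic triangles of a single tournament. It is well known that the cyclic triangles of a random tournament have density $1/4+o(1)$ between any three disjoint vertex sets of linear size. They form a hypergraph at distance $0$ from $\cT$. By Example \ref{notattained} below, the binomial random hypergraph of the same density is at distance $3/16+o(1)$ from $\cT$.
\end{example}

\section{The hypergraph edit distance function}\label{edsec}

Fix $k\ge2$, a finite set $C$ of \emph{colours}, and a \emph{cost} $c:C\times C\to[0,1]$. In the \emph{standard case} we have $C=\{0,1\}$ and $c(a,b)=1_{a\ne b}$, and we identify a probability distribution $p$ on $C$ with the number $p_1$. We write $[n]=\{1,\dots,n\}$ and $\N=\{1,2,\dots\}$.

\begin{definition}[Properties and distance]
A \emph{hypergraph} on a finite set $V$ is a map $G:\binom Vk\to C$. A \emph{hereditary property} $\cP$ is a class of hypergraphs that is closed under isomorphism and under restriction to subsets of the vertices, and has arbitrarily large members. If $|V|\ge k$, we write $p(G)$ for the distribution of the colour of a uniformly random $k$-set, and put
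\[ \dist(G,H):=\binom{|V|}{k}^{-1}\sum_{e\in\binom Vk}c(G(e),H(e)),\qquad \dist(G,\cP):=\min_{H}\dist(G,H). \]
The minimum is over the members of $\cP$ with vertex set $V$.
\end{definition}

\begin{definition}[Types]\label{typedef}
A \emph{list} is a non-empty subset of $C$. A \emph{type} $K$ on a finite non-empty set $U$ assigns a list to every multiset of $k$ elements of $U$. A hypergraph $H$ on $V$ \emph{fits} $K$ if there is a map $\phi:V\to U$ with $H(e)\in K(\phi(e))$ for all $e\in\binom Vk$, where $\phi(e)$ is read as a multiset. The type is \emph{admissible} for $\cP$ if every hypergraph that fits it lies in $\cP$.

Given a real function $w$ on lists and a probability distribution $x$ on $U$, put
\[ w(K,x):=\E\, w(K(u_1,\dots,u_k)), \]
where the $u_i$ are independent with law $x$. Let $\val_\cP(w)$ be the infimum of $w(K,x)$ over all admissible $K$ and all $x$. The \emph{edit distance function} of $\cP$ is defined on probability distributions $p$ on $C$ by
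\[ \ed_\cP(p):=\val_\cP(w_p),\qquad\text{where}\quad w_p(L):=\sum_{a\in C}p_a\min_{b\in L}c(a,b). \]
\end{definition}

Admissible types exist, since by Ramsey's theorem $\cP$ contains all monochromatic hypergraphs of some colour. If $\cP$ is defined by forbidden induced subhypergraphs, then $K$ is admissible exactly when none of these fits $K$. In the standard case we call the lists $\{0\}$, $\{1\}$, $\{0,1\}$ white, black and grey. The function $w_p$ takes the values $p$, $1-p$, $0$ on them, so for $k=2$ we recover the formula of Section \ref{motivation}.

The appropriate notion of quasirandomness is discrepancy with respect to $(k-1)$-ary relations, as studied in \cite{chung}, \cite{krs}. For $v\in V^k$, let $v^{(i)}\in V^{k-1}$ be obtained by deleting the $i$th entry. We write $G(v)$ for $G(\{v_1,\dots,v_k\})$, and give tuples with a repeated entry a fixed default colour.

\begin{definition}[Quasirandomness]
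For a hypergraph $G$ on $V$, put
\[ \disc_p(G):=\max_{a\in C}\ \max_{A_1,\dots,A_k\subseteq V^{k-1}}\Big|\E_{v\in V^k}\,(1_{G(v)=a}-p_a)\prod_{i=1}^k1_{A_i}(v^{(i)})\Big|. \]
A sequence $(G_n)$ is \emph{$p$-quasirandom} if the number of vertices tends to infinity and $\disc_p(G_n)\to0$. In particular, $p(G_n)\to p$.
\end{definition}

We can now state the main result.

\begin{theorem}[Edit distance theorem]\label{main}
Let $\cP$ be a hereditary property.
\begin{itemize}
\item[(i)] The function $\ed_\cP$ is concave, and $|\ed_\cP(p)-\ed_\cP(p')|\le\|p-p'\|_1$.
\item[(ii)] Every hypergraph $G$ with at least $k$ vertices satisfies
\[ \dist(G,\cP)\le\ed_\cP(p(G)). \]
\item[(iii)] Every $p$-quasirandom sequence satisfies $\dist(G_n,\cP)\to\ed_\cP(p)$.
\end{itemize}
\end{theorem}

Part (iii) is proved in Sections \ref{corrsec} and \ref{listsec}. The other two parts are immediate.

\begin{proof}[Proof of (i) and (ii)]
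For fixed $K$ and $x$, the map $p\mapsto w_p(K,x)$ is linear with coefficients in $[0,1]$. An infimum of such maps satisfies (i).

For (ii), let $K$ be admissible, and choose the values of $\phi:V\to U$ independently with law $x$. Let $H(e)$ be a colour $b\in K(\phi(e))$ that minimises $c(G(e),b)$. Then $H$ fits $K$, so $H\in\cP$. For every $e$ the multiset $\phi(e)$ consists of $k$ independent samples from $x$, and hence $\E\dist(G,H)=w_{p(G)}(K,x)$. Now take the infimum over $K$ and $x$.
\end{proof}

Let $G^{(k)}(n,p)$ be the random hypergraph on $[n]$ whose colours are independent with law $p$.

\begin{corollary}[Alon--Stav theorem for hypergraphs]\label{random}
For every $p$, the distance $\dist(G^{(k)}(n,p),\cP)$ converges to $\ed_\cP(p)$ in probability and in mean. If $p^*$ maximises $\ed_\cP$, then with probability $1-o(1)$,
\[ \dist(G^{(k)}(n,p^*),\cP)=\max_{G\text{ on }[n]}\dist(G,\cP)-o(1). \]
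In the standard case, the largest distance from $\cP$ of a hypergraph on $[n]$ with $\lfloor p\binom nk\rfloor$ edges converges to $\ed_\cP(p)$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{random} assuming Theorem \ref{main}]
Let $G=G^{(k)}(n,p)$, and fix $a,A_1,\dots,A_k$. Up to an error $O(1/n)$, the average in the definition of $\disc_p(G)$ equals $n^{-k}\sum_e m_e(1_{G(e)=a}-p_a)$, for fixed integers $0\le m_e\le k!$. By Hoeffding's inequality, this exceeds $n^{-1/4}$ in absolute value with probability at most $2\exp(-2n^{k-1/2}/k!)$. There are only $|C|2^{kn^{k-1}}$ choices of $a,A_1,\dots,A_k$. Hence $\disc_p(G)\le2n^{-1/4}$ with probability $1-o(1)$.

Applying (iii) to the worst hypergraphs on $[n]$ that obey this bound gives the first claim. The second claim then follows from (ii). In the third claim, the upper bound follows from (i) and (ii). For the lower bound, change $o(n^k)$ colours in a $p$-quasirandom sequence to obtain the prescribed number of edges. The sequence remains $p$-quasirandom, so (iii) applies.
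\end{proof}

Before proving (iii) we give two examples, both in the standard case.

\begin{example}
Let $\cP$ consist of the hypergraphs whose vertices can be split into $a$ independent sets and $b$ cliques, where $a+b\ge1$. In a $p$-quasirandom hypergraph, imposing a partition with proportions $x_1,\dots,x_a,y_1,\dots,y_b$ costs $p\sum x_i^k+(1-p)\sum y_j^k+o(1)$. Minimising with H\"older's inequality gives, for $0<p<1$,
\[ \ed_\cP(p)=\big(a\,p^{-1/(k-1)}+b\,(1-p)^{-1/(k-1)}\big)^{-(k-1)}. \]
\end{example}

\begin{example}[The infimum need not be attained]\label{notattained}
Let $\cT$ be as in Example \ref{tournament}, and let $p>0$. Encode a tournament on $U$ by $T_{uv}=-T_{vu}\in\{\pm1\}$ and $T_{uu}=0$. Unless $u=v=z$, the indicator that $u,v,z$ form a cyclic triangle is
\[ \tfrac14(1-T_{uv}T_{uz}-T_{vu}T_{vz}-T_{zu}T_{zv}). \]
So three independent samples from $x$ form a cyclic triangle with probability
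\begin{equation}\label{cyclic}
\frac14\Big(1-\sum_ux_u^3-3\sum_ux_u\Big(\sum_vT_{uv}x_v\Big)^2\Big)<\frac14 .
\end{equation}
Now let $K$ be admissible for $\cT$. Every multiset with a repeated element is white. Otherwise some hypergraph with three edges on four vertices would fit $K$, whereas four vertices span at most two cyclic triangles. The non-white triples form a hypergraph on $U$ that fits $K$, so they are cyclic triangles of a tournament. By \eqref{cyclic}, $w_p(K,x)>3p/4$ for every $x$.

Conversely, take a regular tournament on $m$ vertices, and make its cyclic triangles grey and all other multisets white. This type is admissible, and the uniform distribution gives the value $p(3+m^{-2})/4$. Thus $\ed_\cT(p)=3p/4$, and no type attains this value. For graphs the infimum is always attained \cite{mt}.
\end{example}

\section{A correspondence principle for editing}\label{corrsec}

We now replace a sequence of pairs, each consisting of a hypergraph and an edited copy, by one infinite random object. An \emph{array} is a family $X=(X_e)$ of random variables with values in a finite set, indexed by $e\in\binom\Z k$. It is \emph{exchangeable} if $(X_{\pi(e)})_e$ has the same law as $X$ for every injection $\pi:\Z\to\Z$. We use the non-positive integers as auxiliary vertices. For $e\in\binom\N k$, put
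\[ \B_e:=\sigma\big(X_f:\ f\subset e\cup\Z_{\le0},\ f\ne e\big). \]
Thus $\B_e$ records how the proper subsets of $e$ are joined to the auxiliary vertices. A $C$-valued array \emph{lies in $\cP$} if, almost surely, its restriction to every finite set of vertices belongs to $\cP$.

The sampling construction in the next proposition is the hypergraph correspondence principle of Tao \cite{tao}. What we need in addition is conclusion (c).

\begin{proposition}[Correspondence principle]\label{corr}
Let $(G_n)$ be $p$-quasirandom. Let $H_n\in\cP$ have the same vertex set $V_n$ as $G_n$, and suppose that $\dist(G_n,H_n)\to d$. Then there is an exchangeable array $X_e=(G_e,H_e)$ with values in $C\times C$ such that, for $e\in\binom\N k$:
\begin{itemize}
\item[(a)] the array $H$ lies in $\cP$;
\item[(b)] $\E\,c(G_e,H_e)=d$;
\item[(c)] $G_e$ has law $p$ and is independent of $\B_e$.
\end{itemize}
\end{proposition}

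\begin{proof}
Let $(v_i)_{i\in\Z}$ be independent uniform elements of $V_n$. Put
\[ X^{n}_e:=\big(G_n((v_i)_{i\in e}),\ H_n((v_i)_{i\in e})\big). \]
This array is exchangeable. By a diagonal argument we may pass to a subsequence along which all finite-dimensional distributions converge. By the Kolmogorov extension theorem, the limits are the finite-dimensional distributions of an exchangeable array $X$. Any fixed finite number of the $v_i$ are distinct with probability $1-o(1)$. This gives (b), and it gives (a) because $\cP$ is hereditary.

For (c) we may take $e=[k]$. Let $B$ be an event that prescribes the values of $X_f$ for finitely many $f\subset e\cup\Z_{\le0}$ with $f\ne e$, and let $B^n$ be the corresponding event for $X^n$. Each of these sets $f$ omits some element of $e$. So, once the $v_i$ with $i\le0$ are fixed, the indicator of $B^n$ has the form $\prod_{i=1}^k1_{A_i}(v^{(i)})$, where $v=(v_1,\dots,v_k)$. It follows that
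\[ \big|\Prob(\{G_n(v)=a\}\cap B^n)-p_a\Prob(B^n)\big|\le\disc_p(G_n). \]
In the limit, $\Prob(\{G_e=a\}\cap B)=p_a\Prob(B)$. These events $B$, together with the empty event, form a $\pi$-system that generates $\B_e$, and (c) follows.
\end{proof}

Note that $\B_e$ involves the edited hypergraph as well as the original one, and that $H_n$ may depend on $G_n$ in any way at all. Conclusion (c) holds nevertheless, because quasirandomness tests against all $(k-1)$-ary relations.

Everything else that we need is contained in the following statement, which does not mention editing.

\begin{theorem}[Infinitary list inequality]\label{listthm}
Let $X$ be an exchangeable array, and let $H_e=h(X_e)$ for a fixed map $h$ with values in $C$. Suppose that $H$ lies in $\cP$. For $e\in\binom\N k$, define the $\B_e$-measurable random list
\[ L_e:=\{b\in C:\ \Prob(H_e=b\mid\B_e)>0\}. \]
Then $\E\,w(L_e)\ge\val_\cP(w)$ for every real function $w$ on lists.
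\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}(iii) assuming Theorem \ref{listthm}]
Parts (i) and (ii) give $\limsup\dist(G_n,\cP)\le\ed_\cP(p)$. Let $d$ be the lower limit of these distances, and pass to a subsequence that converges to $d$. Choose $H_n\in\cP$ nearest to $G_n$, and apply Proposition \ref{corr}.

For each colour $b$ we have
\[ \Prob(H_e=b,\ b\notin L_e)=\E\big(\Prob(H_e=b\mid\B_e)1_{b\notin L_e}\big)=0, \]
so $H_e\in L_e$ almost surely. By (c), the colour $G_e$ has law $p$ and is independent of $L_e$. Therefore
\[ d=\E\,c(G_e,H_e)\ge\E\min_{b\in L_e}c(G_e,b)=\E\,w_p(L_e)\ge\val_\cP(w_p)=\ed_\cP(p).\qedhere \]
\end{proof}

\begin{remark}
The upper bound in Theorem \ref{main}(ii) has no error term. The lower bound is proved by compactness, and we obtain no rate of convergence for it.
\end{remark}

\section{Proof of the infinitary list inequality}\label{listsec}

We keep the notation of Theorem \ref{listthm}. The proof has two steps. First we show that colours can be chosen freely from the lists $L_e$ without leaving $\cP$. Then we extract a type from these lists.

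The first step uses a conditional independence property that goes back to the work of Aldous \cite{aldous} on exchangeable arrays. We prove it by the argument used for the infinitary regularity lemma in \cite{tao}. Let $\B$ be generated by all the $X_f$ with $f\not\subset\N$, so that $\B_e\subseteq\B$ for every $e\in\binom\N k$.

\begin{lemma}[Conditional independence]\label{indep}
Given $\B$, the variables $X_e$ with $e\in\binom\N k$ are independent. The conditional law of $X_e$ given $\B$ equals its conditional law given $\B_e$.
\end{lemma}

\begin{proof}
Fix $e$, and let $\B'_e$ be generated by all the $X_f$ with $f\ne e$. Choose a bijection $\pi:\Z\to e\cup\Z_{\le0}$ that fixes $e$ pointwise. By exchangeability, the pairs $(X_e,(X_f)_{f\ne e})$ and $(X_e,(X_{\pi(f)})_{f\ne e})$ have the same law. Their second components generate $\B'_e$ and $\B_e$ respectively. Hence, for every value $z$,
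\[ \|\Prob(X_e=z\mid\B'_e)\|_{L^2}=\|\Prob(X_e=z\mid\B_e)\|_{L^2}. \]
Since $\B_e\subseteq\B'_e$, Pythagoras' theorem shows that these two conditional probabilities agree almost surely. They therefore also agree with the conditional probability given any intermediate $\sigma$-algebra. Both $\B$ and $\B\vee\sigma(X_{e_1},\dots,X_{e_j})$ are intermediate, for any $e_1,\dots,e_j$ different from $e$. The lemma follows by the chain rule.
\end{proof}

A \emph{list assignment} on a finite set $V$ is a map $\Lambda$ from $\binom Vk$ to lists. Call it \emph{safe} if $\cP$ contains every hypergraph $F$ on $V$ such that $F(e)\in\Lambda(e)$ for all $e$. Since lists are non-empty and $\cP$ is hereditary, the restriction of a safe assignment to a subset of $V$ is safe.

\begin{lemma}[The lists are safe]\label{safe}
For every finite $V\subset\N$, the assignment $(L_e)_{e\in\binom Vk}$ is almost surely safe.
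\end{lemma}

\begin{proof}
Let $F\notin\cP$ be a hypergraph on $V$. The restriction of $H$ to $V$ equals $F$ with probability zero. So by Lemma \ref{indep}, almost surely
\[ \prod_{e\in\binom Vk}\Prob(H_e=F(e)\mid\B_e)=\Prob(H|_V=F\mid\B)=0. \]
This says that $F(e)\notin L_e$ for some $e$. There are only finitely many such $F$.
\end{proof}

The lists inherit the symmetry of $X$. Indeed, a permutation $\pi$ of $\Z$ that fixes $\Z_{\le0}$ pointwise preserves the law of $X$, and it carries $H_e$ and $\B_e$ to $H_{\pi(e)}$ and $\B_{\pi(e)}$. Hence $(L_{\pi(e)})_e$ has the same law as $(L_e)_e$. This symmetry allows us to replace the lists by a partition of the vertices.

\begin{lemma}[From lists to types]\label{blowup}
Let $m\ge k$. Let $T$ be a list assignment on $[m]$ that equals $(L_e)_{e\in\binom{[m]}k}$ with positive probability. Then there is an admissible type $K$ on $[m]$ that agrees with $T$ on all multisets without a repeated element.
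\end{lemma}

\begin{proof}
Let $\delta>0$ be the probability in question. Fix $t\ge k$. Take $t'$ sufficiently large in terms of $t,m,k,|C|$, and then take $N$ sufficiently large in terms of $t',m,\delta$. Let $V_1,\dots,V_m$ be disjoint subsets of $\N$ of size $N$, with union $V$. Given a list assignment $\Lambda$ on $V$, call a tuple $(v_1,\dots,v_m)\in V_1\times\dots\times V_m$ \emph{good} if
\[ \Lambda(\{v_i:i\in e\})=T(e)\quad\text{for all }e\in\tbinom{[m]}k. \]
By symmetry, each tuple is good for the random assignment $(L_e)$ with probability $\delta$. By Lemma \ref{safe} and averaging, there is a safe assignment $\Lambda$ on $V$ with at least $\delta N^m$ good tuples.

By Theorem \ref{erdos} there are sets $V_i'\subseteq V_i$ of size $t'$ such that every tuple in $V_1'\times\dots\times V_m'$ is good. Apply Theorem \ref{ramsey} once for each solution of $k_1+\dots+k_m=k$ in non-negative integers. This gives sets $V''_i\subseteq V'_i$ of size $t$ such that, for $k$-sets $f$ in their union, $\Lambda(f)$ depends only on the numbers $|f\cap V''_i|$. These common values define a type $K_t$ on $[m]$. A $k$-set that meets $k$ different classes extends to a good tuple, so $K_t$ agrees with $T$ on multisets without a repeated element.

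Let $F$ be a hypergraph with at most $t$ vertices that fits $K_t$, by a map $\phi$. Place its vertices injectively, each vertex $v$ in $V''_{\phi(v)}$. The colours of $F$ then lie in the lists of a restriction of $\Lambda$, so $F\in\cP$. Finally, there are only finitely many types on $[m]$, so some type $K$ equals $K_t$ for infinitely many $t$. This type is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{listthm}]
Fix $m\ge k$. All the $L_e$ have the same law. Hence there is an outcome $T$ of $(L_e)_{e\in\binom{[m]}k}$, of positive probability, on which the average value of $w$ is at most $\E\,w(L_e)$. Let $K$ be the type given by Lemma \ref{blowup}, and let $x$ be uniform on $[m]$. Among $k$ independent samples from $x$, a repetition occurs with probability at most $\binom k2/m$. If there is none, the samples form a uniformly random $k$-set. Hence
\[ \val_\cP(w)\le w(K,x)\le\E\,w(L_e)+\frac2m\binom k2\max|w|. \]
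Letting $m\to\infty$ completes the proof.
\end{proof}

\section{A converse}

Theorem \ref{main}(iii) uses the strongest of the usual notions of quasirandomness. We now show that this notion is forced, and that a single property detects it.

Take $C=\{0,1\}$, and identify a hypergraph with its set of edges. Call a hypergraph on $V$ \emph{cylindrical} if it has the form
\[ \big\{\{v_1<\dots<v_k\}:\ v^{(i)}\in A_i\text{ for all }i\big\} \]
for some linear order on $V$ and some sets $A_1,\dots,A_k\subseteq V^{k-1}$. The cylindrical hypergraphs and their complements form a hereditary property $\cP^*$.

\begin{theorem}[Extremality characterises quasirandomness]\label{converse}
Let $0<p<1$. Let deleting an edge cost $1-p$, adding an edge cost $p$, and making no change cost $0$. Let $(G_n)$ be a sequence whose number of vertices tends to infinity and whose edge density tends to $p$. Then the following are equivalent:
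\begin{itemize}
\item[(i)] $(G_n)$ is $p$-quasirandom;
\item[(ii)] $\dist(G_n,\cP)\to\ed_\cP(p)$ for every hereditary property $\cP$;
\item[(iii)] $\dist(G_n,\cP^*)\to\ed_{\cP^*}(p)$.
\end{itemize}
For $p=1/2$ the same holds for the standard cost, which is twice this one.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, it suffices to show that (iii) implies (i). On a given set of $N$ vertices, $\cP^*$ has at most $2\,N!\,2^{kN^{k-1}}=2^{o(N^k)}$ members. A type with a grey multiset is fitted by $2^{\Omega(N^k)}$ hypergraphs on this set, so admissible types have only white and black lists. With the present cost, $w_p$ equals $p(1-p)$ on both of these. Hence $\ed_{\cP^*}(p)=p(1-p)$.

Suppose that $\disc_p(G_n)\ge\eta>0$ along a subsequence. Let $G=G_n$ belong to this subsequence and have $N$ vertices. Take sets $A_i$ that attain the discrepancy; since there are two colours, we may take $a=1$. Order the vertices arbitrarily, discard the tuples with a repeated entry, and split the others into $k!$ classes according to the relative order of their entries. In each class, the tuples $v$ with $v^{(i)}\in A_i$ for all $i$ correspond to the edges of a cylindrical hypergraph. So some cylindrical $D$ satisfies
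\[ \Big|\sum_{e\in D}(G(e)-p)\Big|\ge(\eta-o(1))\frac{N^k}{k!}. \]
The sum of $G(e)-p$ over all $k$-sets is $o(N^k)$. Hence either $D$ or its complement is a hypergraph $H\in\cP^*$ with $\E_e\,H(e)(G(e)-p)\ge\eta-o(1)$. For $a,b\in\{0,1\}$ we have $c(a,b)=(1-p)a-b(a-p)$. It follows that $\dist(G,H)\le p(1-p)-\eta+o(1)$, so (iii) fails.
\end{proof}

\begin{remark}
For the standard cost and $p\ne1/2$, we do not know in general whether (ii) implies (i).
\end{remark}

\section{The probability of a hereditary property}\label{probsec}

Theorem \ref{listthm} allows any function of the lists. A logarithmic choice gives the probability that a random hypergraph lies in $\cP$. For graphs, the first formula below is due to Bollob\'as and Thomason \cite{bt00}, and its connection with edit distance to Marchant and Thomason \cite{mt}.

\begin{theorem}\label{prob}
Let $p$ have full support on $C$, and put $w^*_p(L):=-\log\sum_{b\in L}p_b$. Then
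\[ \lim_{n\to\infty}-\binom nk^{-1}\log\Prob\big(G^{(k)}(n,p)\in\cP\big)=\val_\cP(w^*_p). \]
In the standard case, this limit equals
\[ \log\frac1{p(1-p)}\cdot\ed_\cP\Big(\frac{\log(1-p)}{\log(p(1-p))}\Big). \]
\end{theorem}

\begin{proof}
Write $P_n$ for the probability in question. Let $K$ be an admissible type on $U$, and let $x$ be a distribution on $U$. By averaging, some $\phi:[n]\to U$ satisfies $\sum_ew_p^*(K(\phi(e)))\le\binom nk w_p^*(K,x)$. If every $e$ receives a colour in $K(\phi(e))$, then the hypergraph lies in $\cP$. Therefore $-\log P_n\le\binom nk\val_\cP(w^*_p)$.

For the other direction, let $I$ be the lower limit of $-\binom nk^{-1}\log P_n$, and pass to a subsequence that converges to $I$. Let $H^n$ be $G^{(k)}(n,p)$ conditioned to lie in $\cP$. Its law is invariant under permutations of $[n]$. Along a further subsequence its finite-dimensional distributions converge. After relabelling $\N$ as $\Z$, the limit is an exchangeable array $H$ that lies in $\cP$. We will apply Theorem \ref{listthm} with $X=H$.

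We use the conditional relative entropy $D$ from Appendix \ref{tools}. The relative entropy of $H^n$ with respect to $G^{(k)}(n,p)$ is $-\log P_n$. Expand it by the chain rule, listing the $k$-sets in non-decreasing order of the sum of their elements. Fix $s$. If $e$ is disjoint from $[s]$, then all the other $k$-subsets of $[s]\cup e$ precede $e$. Since $D$ is non-negative and increases with the conditioning, symmetry gives
\[ -\log P_n\ge\binom{n-s}k D\big(H^n_e\mid H^n_f:\ f\subset[s]\cup e,\ f\ne e\big), \]
where $e=\{s+1,\dots,s+k\}$. The last factor is a continuous function of the law of $H^n$ on $[s+k]$. Let $n\to\infty$ and use exchangeability to replace $[s]$ by $\{1-s,\dots,0\}$. Then let $s\to\infty$. We obtain $I\ge D(H_e\mid\B_e)$ for $e\in\binom\N k$. By \eqref{logsum} and Theorem \ref{listthm},
\[ I\ge\E\,w^*_p(L_e)\ge\val_\cP(w^*_p). \]

In the standard case, $w^*_p$ takes the values $-\log(1-p)$, $-\log p$, $0$ on the white, black and grey lists. Thus $w_p^*=\kappa w_r$, where $\kappa=-\log(p(1-p))$ and $r=-\log(1-p)/\kappa$. This gives the second formula.
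\end{proof}

\begin{corollary}
In the standard case, the number of members of $\cP$ on $[n]$ is $2^{(\gamma+o(1))\binom nk}$, where $\gamma=1-2\ed_\cP(1/2)$. If $\cP$ is closed under complementation, then the largest distance from $\cP$ of a hypergraph on $[n]$ tends to $(1-\gamma)/2$.
\end{corollary}

\begin{proof}
The first claim is Theorem \ref{prob} with $p=1/2$. In the second, $\ed_\cP$ is concave and symmetric about $1/2$, so it is largest there. Now apply Corollary \ref{random}.
\end{proof}

\appendix

\section{Review of standard tools}\label{tools}

The following two results were used in Lemma \ref{blowup}.

\begin{theorem}[Erd\H os's box theorem]\cite{erdos}\label{erdos}
Given $m$, $t$ and $\delta>0$, the following holds for all large $N$. If $|V_1|=\dots=|V_m|=N$, then every subset of $V_1\times\dots\times V_m$ with at least $\delta N^m$ elements contains a product $V'_1\times\dots\times V'_m$ of sets of size $t$.
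\end{theorem}

\begin{theorem}[Product Ramsey theorem]\cite{grs}\label{ramsey}
Given $k_1,\dots,k_m\ge0$, $r$ and $t$, the following holds for all large $N$. If $|V_1|=\dots=|V_m|=N$, then for every $r$-colouring of $\prod_i\binom{V_i}{k_i}$ there are sets $V_i'\subseteq V_i$ of size $t$ such that $\prod_i\binom{V'_i}{k_i}$ is monochromatic.
\end{theorem}

Now let $p$ have full support on $C$. Let $Y$ be a $C$-valued random variable, with conditional law $\mu$ given a $\sigma$-algebra $\mathcal A$. Put
\[ D(Y\mid\mathcal A):=\E\sum_{b\in C}\mu(b)\log\frac{\mu(b)}{p_b}. \]
The sum is a non-negative, continuous, convex function of $\mu$. Hence $D(Y\mid\mathcal A)$ increases with $\mathcal A$, by Jensen's inequality, and it is continuous along increasing sequences of $\sigma$-algebras, by martingale convergence. The chain rule says that the relative entropy of $(Y_1,\dots,Y_r)$ with respect to $p^{\otimes r}$ equals $\sum_iD(Y_i\mid Y_1,\dots,Y_{i-1})$. Finally, the log-sum inequality gives
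\begin{equation}\label{logsum}
D(Y\mid\mathcal A)\ge\E\Big(-\log\sum_{b:\ \mu(b)>0}p_b\Big).
\end{equation}

\section{Functions on vector spaces}\label{vector}

The proof of Lemma \ref{indep} uses little about hypergraphs, and the Alon--Stav theorem has an arithmetic counterpart. Fix a finite field $\F$ of prime order. Let $\cP$ be a class of functions $\F^n\to C$ with a member for every $n$. We assume that $\cP$ is closed under composition with injective affine maps $\F^m\to\F^n$. Define $\dist$ and $p(G)$ as before, averaging over points in place of $k$-sets.

An assignment of lists to the points of $\F^n$ is \emph{safe} if every function with values in these lists lies in $\cP$. Let $\tau_n(p)$ be the least average value of $w_p$ on a safe assignment. Restricting to a random affine hyperplane shows that $\tau_n(p)$ is non-decreasing in $n$. Call its limit $\ed_\cP(p)$. This function is concave and $1$-Lipschitz in the $\ell^1$ norm, because each $\tau_n$ is.

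We use the Gowers norms $\|\cdot\|_{U^r}$ and the generalised von Neumann inequality of Green and Tao, in the following form (see \cite{gw}). If $\ell_0,\dots,\ell_r$ are pairwise linearly independent linear forms over $\F$ in $j$ variables, where $r\ge1$, and $g_0,\dots,g_r:\F^n\to[-1,1]$, then
\begin{equation}\label{gvn}
\Big|\E_{y\in(\F^n)^j}\prod_{i=0}^rg_i(\ell_i(y))\Big|\le\|g_0\|_{U^r}.
\end{equation}

\begin{theorem}
Every $G:\F^n\to C$ satisfies $\dist(G,\cP)\le\ed_\cP(p(G))$. If functions $G_n:\F^n\to C$ satisfy $\|1_{G_n=a}-p_a\|_{U^r}\to0$ for all $a$ and $r$, then $\dist(G_n,\cP)\to\ed_\cP(p)$. In particular, for a suitable $p$, a function with independent values of law $p$ is asymptotically the furthest from $\cP$ with probability $1-o(1)$.
\end{theorem}

\begin{proof}
For the first claim, edit $G$ optimally into a random translate of a safe assignment that attains $\tau_n(p(G))$. The expected cost is $\tau_n(p(G))$. This also gives the upper bound in the second claim, since $p(G_n)\to p$.

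For the lower bound, suppose that $H_n\in\cP$ and $\dist(G_n,H_n)\to d$ along a subsequence. Let $W=W_+\oplus W_-$, where both summands are vector spaces over $\F$ of countably infinite dimension. Compose $(G_n,H_n)$ with a uniformly random affine map $\phi:W\to\F^n$, and take a limit as in Proposition \ref{corr}. We obtain a family $X_z=(G_z,H_z)$, indexed by $z\in W$, whose law is invariant under injective affine maps $W\to W$, and for which $\E\,c(G_z,H_z)=d$. On each finite subspace, $\phi$ is injective with probability $1-o(1)$, so the restriction of $H$ to that subspace lies in $\cP$ almost surely.

Let $\B$ be generated by the $X_y$ with $y\notin W_+$. For $z\in W_+$, let $\B_z\subseteq\B$ be generated by the $X_{z+u}$ with $u\in W_-\setminus\{0\}$. There is an affine bijection $W\to z+W_-$ that fixes $z$. With this map in place of $\pi$, the proofs of Lemmas \ref{indep} and \ref{safe} apply unchanged. So the lists $L_z:=\{b:\Prob(H_z=b\mid\B_z)>0\}$ are almost surely safe on every finite subspace of $W_+$. By translation invariance they all have the same law. Thus $\E\,w_p(L_z)\ge\tau_m(p)$ for every $m$.

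Next let $u_1,\dots,u_r$ be distinct non-zero elements of $W_-$, and put $u_0=0$. Take as variables $\phi(z)$ and the images, under the linear part of $\phi$, of a basis for the span of the $u_i$. These variables are independent and uniform. The points $\phi(z+u_i)$ are distinct linear forms in them, each with coefficient $1$ on $\phi(z)$, so the forms are pairwise linearly independent. Apply \eqref{gvn} with $g_0=1_{G_n=a}-p_a$, and with $g_1,\dots,g_r$ the indicators of prescribed values of $(G_n,H_n)$. In the limit, this shows that $G_z$ has law $p$ and is independent of $\B_z$. As in Section \ref{corrsec}, we conclude that $d\ge\E\,w_p(L_z)\ge\ed_\cP(p)$.

Finally, let $G$ have independent values of law $p$. The expectation of $\|1_{G=a}-p_a\|_{U^r}^{2^r}$ is at most the probability that a random $r$-dimensional parallelepiped has a repeated vertex, which is $O_r(|\F|^{-n})$. By the Borel--Cantelli lemma, a sequence of such functions almost surely satisfies the hypothesis of the second claim. Taking $p$ to maximise $\ed_\cP$ gives the last claim.
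\end{proof}

\end{document}
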